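\documentclass[12pt,hidelinks]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lg}[2]{\mathrm{L}_{#1#2}}
\newcommand{\Linf}{\Lg{\infty}{\omega}}
\newcommand{\Linff}{\Lg{\infty}{\infty}}
\newcommand{\Lone}{\Lg{\omega_1}{\omega}}
\newcommand{\Lkl}{\Lg{\kappa}{\lambda}}
\newcommand{\val}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
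\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\lt}[1]{\langle #1\rangle}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\dom}{dom}

\title{The Boolean Lindstr\"om Theorem for $\mathrm{L}_{\infty\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Boolean compactness theorem of Santiago Su\'arez and Viale characterizes both the logic and the semantics for which it is stated. No proper extension of $\Linff$ satisfies it, and the same maximality holds level by level, in particular for every $\Lg{\kappa}{\omega}$ with $\kappa$ regular and uncountable. A class of Boolean algebras supports it only if it yields the same notion of consistency as the class of all Boolean algebras. The method also gives a Lindstr\"om theorem for $\Lone$ in Tarski semantics, among logics whose sentences have the Baire property.
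\end{abstract}

\tableofcontents

\section{Introduction}

Lindstr\"om's theorem \cite{Lin69} accounts for the special position of first order logic: one cannot add anything to it and retain both compactness and the L\"owenheim--Skolem property. In this paper we prove its counterpart for $\Linff$, $\Linf$ and $\Lone$. In Tarski semantics there are well known obstacles to such a result (see Section \ref{sec:discussion}). We work instead with \emph{Boolean valued} semantics, for which Santiago Su\'arez and Viale \cite{SV25} proved that every \emph{finitely conservative} $\Linff$-theory is consistent. They describe their theorem as optimal, and they leave open whether Boolean valued semantics is just one natural semantics for $\Linff$ or the natural one. We give an exact meaning to the optimality and to the uniqueness, and we prove both in $\mathsf{ZFC}$.

We first have to say what an arbitrary logic is. A complete homomorphism $h:\B\to\C$ turns a $\B$-valued structure $\M$ into a $\C$-valued structure $h\M$ with the same domain. A \emph{$\lambda$-isomorphism} is a Boolean valued isomorphism which matches the sequences of length less than $\lambda$ of the two domains (Definition \ref{def:iso}).

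\begin{Definition}\label{Def:logic}
A \emph{Boolean sentence} $\phi$ in a signature $\tau$ assigns to each $\B$-valued $\tau$-structure $\M$ a value $\val{\phi}^\M\in\B$, in such a way that:
\begin{enumerate}[(a)]
\item $h(\val{\phi}^\M)=\val{\phi}^{h\M}$ for all complete homomorphisms $h$;
\item for some $\lambda$, $\lambda$-isomorphic structures give $\phi$ the same value (we then call $\phi$ \emph{$\lambda$-local}).
\end{enumerate}
A \emph{logic over $\Lkl$} is a class $\LL$ of expressions denoting Boolean sentences which contains the $\Lkl$-sentences and is closed under negation, conjunctions and disjunctions of size less than $\kappa$, and substitution of constants for constants. We allow $\kappa$ and $\lambda$ to be $\infty$.
\end{Definition}

Clause (b) is the usual isomorphism axiom, adapted to infinite strings of quantifiers. Nothing is assumed on the definability of the satisfaction relation.

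Finite conservativity refers to subformulae, which an abstract sentence does not have. We let the logic choose them almost at will. A \emph{formula} is a sentence some of whose constants are regarded as variables. Its \emph{instances} are obtained by replacing the variables with constants, old or new.

\begin{Definition}\label{Def:sub}
A \emph{notion of subformula} for $\LL$ assigns to each sentence $\psi$ a set $\Sub(\psi)\ni\psi$ of formulae of $\LL$, whose instances are the \emph{subsentences} of $\psi$. We require:
\begin{itemize}
\item $\Sub$ has its usual meaning on $\Lkl$, and obeys the usual recursive clauses for $\neg,\bigwedge,\bigvee$ on all of $\LL$;
\item apart from variables, the formulae in $\Sub(\psi)$ use only symbols of $\psi$;
\item subsentences of subsentences of $\psi$ are subsentences of $\psi$.
\end{itemize}
We call $\LL$ \emph{$(\kappa,\lambda)$-bounded} if each of its sentences is $\lambda$-local and has fewer than $\kappa$ symbols and subformulae, each subformula having fewer than $\lambda$ variables.
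\end{Definition}

The next definition is the one of \cite{SV25}, transposed to this setting.

\begin{Definition}\label{Def:fc}
A \emph{test} for $\psi$ is a finite conjunction of subsentences of $\psi$ and of their negations.\footnote{Negations are not mentioned in \cite{SV25}. They are needed unless sentences are in negation normal form, as the family $\{\neg\bigwedge_n P_n\}\cup\{P_n:n<\omega\}$ shows. Allowing them can only weaken the hypothesis of Theorem \ref{Thm:main}.} A set of sentences $\{\psi_i:i\in I\}$ is \emph{finitely conservative} if some $\psi_i$ is consistent and, for all finite non-empty $u\subseteq v\subseteq I$, every test for $\bigwedge_{i\in u}\psi_i$ which is consistent with $\bigwedge_{i\in u}\psi_i$ is consistent with $\bigwedge_{i\in v}\psi_i$.

$\LL$ is \emph{compact} if every finitely conservative set of its sentences is consistent.
\end{Definition}

By \cite{SV25} each $\Lkl$ is compact. Our main result is the converse.

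\begin{Theorem}[Boolean Lindstr\"om Theorem]\label{Thm:main}
Let $\LL$ be a logic over $\Linff$ which is compact for some notion of subformula. Then every sentence of $\LL$ is equivalent to an $\Linff$-sentence.

Furthermore, let $\lambda<\kappa$ be regular and such that $\mu^{<\lambda}<\kappa$ for all $\mu<\kappa$ (or let $\kappa=\infty$). Then every sentence of a compact $(\kappa,\lambda)$-bounded logic over $\Lkl$ is equivalent to an $\Lkl$-sentence.
\end{Theorem}

For $\lambda=\omega$ the cardinal assumption is empty, so the theorem characterizes each $\Lg{\kappa}{\omega}$ with $\kappa$ regular and uncountable. The semantics is determined as well. Given a class $\Gamma$ of complete Boolean algebras, call a theory \emph{$\Gamma$-consistent} if it has a model with values in a member of $\Gamma$.

\begin{Theorem}\label{Thm:sem}
Let $\Gamma$ be non-empty and closed under the restrictions $\B\mapsto\B{\restriction}b$. Then $\Linf$ is compact, with $\Gamma$-consistency in place of consistency throughout Definition \ref{Def:fc}, if and only if every consistent Boolean sentence is $\Gamma$-consistent.
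\end{Theorem}

The proof of Theorem \ref{Thm:main} also applies to ordinary two-valued logics, where the Baire property (Definition \ref{def:baire}) takes over the role of clause (a).

\begin{Theorem}\label{Thm:tarski}
In Tarski semantics, let $\LL$ be an $(\omega_1,\omega)$-bounded logic over $\Lone$ such that:
\begin{itemize}
\item every consistent sentence has a countable model;
\item every countable finitely conservative set of sentences has a model;
\item every sentence has the Baire property.
\end{itemize}
Then every sentence of $\LL$ is equivalent to an $\Lone$-sentence.
\end{Theorem}

In $\mathsf{ZFC}$ the third hypothesis cannot be removed (Example \ref{ex:bernstein}). It is automatic in Solovay's model \cite{Sol}, where compactness and the L\"owenheim--Skolem property thus suffice to characterize $\Lone$ among $(\omega_1,\omega)$-bounded logics.

One may wonder whether the more familiar $\kappa$-compactness could be used in Theorem \ref{Thm:main}. Call a logic \emph{$\kappa$-compact} if a set of its sentences is Boolean consistent as soon as all its subsets of size less than $\kappa$ are. Let $W$ be the well-foundedness quantifier.

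\begin{Theorem}\label{Thm:sharp}
$\Lg{\kappa}{\omega}(W)$ is $\kappa$-compact for all regular uncountable $\kappa$ if and only if every set of ordinals has a sharp.
\end{Theorem}

Hence, in the presence of sharps, $\kappa$-compactness does not single out $\Lg{\kappa}{\omega}$, while compactness for finitely conservative theories always does.

The sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:discussion} compares our results with earlier maximality theorems. It is not used later.
\item Section \ref{sec:prelim} fixes the notation and recalls the Boolean compactness theorem.
\item Section \ref{sec:main} proves Theorem \ref{Thm:main}.
\item Section \ref{sec:further} proves Theorems \ref{Thm:sem}, \ref{Thm:tarski} and \ref{Thm:sharp}, and lists some questions.
\end{itemize}

\section{Maximality in Tarski semantics vs maximality in Boolean valued semantics}\label{sec:discussion}

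The attempts to extend Lindstr\"om's theorem to infinitary logics in Tarski semantics have had mixed results:
\begin{itemize}
\item Barwise characterized $\Linf$ by absoluteness \cite{Bar72}, and by the Karp property together with the undefinability of well order \cite{Bar74}. Neither characterization involves compactness.
\item Harrington \cite{Har} extended $\Lone$ by new propositional connectives while preserving most of its good properties.
\item Shelah and V\"a\"an\"anen \cite{ShV} showed that, for $\kappa$ weakly compact, there is no strongest extension of $\Lg{\kappa}{\omega}$ with $(\kappa,\kappa)$-compactness and the L\"owenheim--Skolem property down to $\kappa$.
\item Shelah \cite{She} obtained a Lindstr\"om theorem for a new logic $\mathrm{L}^1_\kappa$, strictly between $\Lg{\kappa}{\omega}$ and $\Lg{\kappa}{\kappa}$. We know of no such theorem for $\Linff$ itself.
\end{itemize}

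Boolean valued semantics for infinitary logics goes back to Karp \cite{Karp} and Mansfield \cite{Man}. Interpolation, Beth definability and omitting types for it are proved in \cite{SV24}. The passage to this semantics removes one difficulty and creates another.

It removes Harrington's obstacle, since an arbitrary set of truth assignments does not come with an interpretation on Boolean valued assignments satisfying clause (a) of Definition \ref{Def:logic}. That clause is in the spirit of the notion of universally Baire set \cite{FMW}.

On the other hand, the usual proofs of maximality are no longer available. They bound the quantifier rank of a sentence, and then express it as a disjunction over the set of types of that rank. By the theorem of Gaifman and Hales \cite{Gai,Hal}, in Boolean valued semantics there is a proper class of inequivalent sentences already in countably many propositional letters. Moreover ``these letters code a well order'' is a Boolean sentence which involves no quantification over the structure and is not definable in $\Linff$.

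Our argument is instead a separation argument. We force with pairs of finite conditions which no quantifier free sentence separates, as in Lusin's theorem (see \cite{Kec}) and in Makkai's proof of interpolation \cite{Mak}. The new difficulty is that nothing is known about how a sentence depends on its subformulae, so there is no truth lemma for the generic structure. We obtain one from compactness, by encoding the second coordinate of the forcing in propositional letters. The idea of listing the dense sets of a forcing in a finitely conservative theory comes from \cite[Section 4.4]{SV25}. The last step is a Boolean valued form of Vaught's proof \cite{Vau} of the theorem of L\'opez-Escobar \cite{LE65}. Our use of compactness is close to omitting types, and Lindstr\"om \cite{Lin78} gave a characterization of first order logic by an omitting types property.

\section{Preliminaries}\label{sec:prelim}

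Signatures consist of constants and of relation symbols of finite arity. Relation symbols of arity $0$ are called \emph{letters}. Unless otherwise stated, Boolean algebras are complete and non-trivial. Statements about classes are read in G\"odel--Bernays set theory, or as schemes. We refer to \cite{Jech} for forcing.

\subsection{Boolean valued structures}

A $\B$-valued structure $\M$ has a non-empty domain $M$, interprets the constants in $M$, and gives values in $\B$ to the atomic formulae with parameters in $M$, so that the equality axioms get value $1$. Connectives are interpreted by the operations of $\B$, and
\[
\val{\forall(x_i:i<\gamma)\,\theta}^\M=\bigwedge_{\bar a\in M^\gamma}\val{\theta(\bar a)}^\M ,
\]
dually for $\exists$. Composing the atomic values with a complete homomorphism $h$ gives $h\M$. For $b>0$, the \emph{restriction} of $\M$ to $b$ is its image under $a\mapsto a\wedge b$. A sentence is evaluated in a structure for a larger signature by taking the reduct.

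A \emph{model} of a set of sentences gives value $1$ to each of them, and the set is \emph{consistent} if it has a model. By restriction, a sentence is consistent as soon as it has a non-zero value somewhere. We write $\psi\models\chi$ if $\psi\wedge\neg\chi$ is inconsistent. Two sentences are \emph{equivalent} if they have the same value in all structures.

\begin{definition}\label{def:iso}
A \emph{$\lambda$-isomorphism} between $\B$-valued structures $\M,\mathcal N$ is a map $F:M\times N\to\B$ such that:
\begin{enumerate}[(i)]
\item $\bigwedge_iF(a_i,b_i)\leq\big(\val{\theta(\bar a)}^\M\leftrightarrow\val{\theta(\bar b)}^{\mathcal N}\big)$ for all atomic formulae $\theta$, equalities included;
\item $\bigvee_{\bar b\in N^\gamma}\bigwedge_{i<\gamma}F(a_i,b_i)=1$ for all $\gamma<\lambda$ and $\bar a\in M^\gamma$, and symmetrically.
\end{enumerate}
\end{definition}

By induction, using (ii) at the quantifier step, (i) extends to all $\Lg{\infty}{\lambda}$-formulae. Hence $\Lg{\infty}{\lambda}$-sentences are $\lambda$-local Boolean sentences. A $\lambda$-local sentence is $\lambda'$-local for all $\lambda'\geq\lambda$.

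\begin{fact}\label{fact:equals}
If $\val{c_i=d_i}^\M=1$ for all $i$, then $\val{\theta(\bar c)}^\M=\val{\theta(\bar d)}^\M$ for every formula $\theta$ of a logic.
\end{fact}

\begin{proof}
$F(a,b)=\val{a=b}$ is, for every $\lambda$, a $\lambda$-isomorphism between the two expansions of $\M$ which interpret the variables of $\theta$ as $\bar c$ and as $\bar d$.
\end{proof}

\subsection{Two facts on Boolean algebras}

We identify a condition of a partial order $\PP$ with the element of $\RO(\PP)$ it generates.

\begin{fact}\label{fact:hom}
Let $g:\PP\to\C$ preserve the order, send incompatible conditions to disjoint elements, and satisfy $\bigvee g[D]=1$ for all dense open $D$. Then $h(U)=\bigvee g[U]$ is a complete homomorphism $\RO(\PP)\to\C$, and $g(q)\leq h(q)$ for all $q\in\PP$.
\end{fact}

\begin{proof}
$h(U)$ and $h(\neg U)$ are disjoint, and their join is $1$ because $U\cup\neg U$ is dense open. If $U=\bigvee_iU_i$, then $\neg U\cup\bigcup_iU_i$ is dense open, so $\bigvee_ih(U_i)\geq\neg h(\neg U)=h(U)$. The remaining inequalities are clear.
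\end{proof}

We also use Sikorski's extension theorem (see \cite{Kop}): a homomorphism from a subalgebra of an arbitrary Boolean algebra into a complete Boolean algebra extends to the whole algebra.

\subsection{The Boolean compactness theorem}

For a finite partial function $s$ from sentences to $\{0,1\}$, let $[s]$ be the conjunction of the sentences $\chi$ with $s(\chi)=1$ and of the negations of those with $s(\chi)=0$. We recall the proof of the following theorem, in the form given by our conventions.

\begin{theorem}[Santiago Su\'arez--Viale \cite{SV25}]\label{thm:SV}
Every finitely conservative set $T$ of $\Linff$-sentences is consistent.
\end{theorem}

\begin{proof}
Take $\lambda$ regular with $T\subseteq\Lg{\infty}{\lambda}$, and add $\lambda$ new constants. A condition is a pair $(u,s)$ where $u\subseteq T$ is finite and non-empty, $s$ is as above and defined on subsentences of members of $u$, and $\bigwedge u\wedge[s]$ is consistent. Order the conditions by reverse inclusion. On the set of all constants, give an atomic sentence as value the supremum of the conditions which imply it. This defines a Boolean valued structure.

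By induction on $\chi$, we have $(u,s)\leq\val{\chi}$ if $s(\chi)=1$, and $(u,s)\leq\neg\val{\chi}$ if $s(\chi)=0$. The atomic and negation cases are immediate. Any conjunct of a true conjunction, and any instance of a true universal sentence, can be added to a condition as true. Some conjunct of a false conjunction can be added as false. So can an instance of a false universal sentence, using new constants which the condition does not mention. The remaining cases are dual.

Finally, let $\psi\in T$. By finite conservativity $(u\cup\{\psi\},s)$ is a condition whenever $(u,s)$ is. Hence the conditions with $s(\psi)=1$ are dense, and $\val{\psi}=1$.
\end{proof}

If $T\subseteq\Lone$ is countable, the same proof works with Tarski consistency: a filter meeting the countably many dense sets involved gives a countable Tarski model of $T$. So $\Lone$ satisfies the first two hypotheses of Theorem \ref{Thm:tarski}. It also satisfies the third, since its sentences define Borel sets.

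\section{The Lindstr\"om Theorem for $\Linff$}\label{sec:main}

Theorem \ref{Thm:main} follows from a statement about a single sentence.

\begin{theorem}\label{thm:local}
Let $\lambda<\kappa$ be regular, and let $\LL$ be a compact logic over $\Lkl$. Let $\phi\in\LL$ be a $\lambda$-local sentence in the signature $\tau$, all of whose subformulae have fewer than $\lambda$ variables. Assume $|\Sub(\phi)|<\kappa$ and $(|\tau|+\lambda)^{<\lambda}<\kappa$. Then $\phi$ is equivalent to an $\Lkl$-sentence in the signature $\tau$.
\end{theorem}

Fix such $\LL$ and $\phi$. Let $\CC$ be a set of $\lambda$ new constants, and let $K$ be the set of all constants of $\tau\cup\CC$. The \emph{naming axiom} is the $\Lkl$-sentence
\[
\Nm:=\bigwedge_{\gamma<\lambda}\ \forall(x_i:i<\gamma)\bigvee_{\bar c\in\CC^\gamma}\ \bigwedge_{i<\gamma}x_i=c_i .
\]
We shall show that, under $\Nm$, $\phi$ is equivalent to a quantifier free sentence. Then we eliminate the constants $\CC$.

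\subsection{Separated pairs}\label{subsec:sep}

Let $\Sigma$ consist of the atomic $(\tau\cup\CC)$-sentences and of the subsentences of $\phi$ and of $\Nm$ with constants in $K$. Then $|\Sigma|<\kappa$. The symbols $s,t$ range over finite partial functions from $\Sigma$ to $\{0,1\}$.

\begin{definition}
A pair $(s,t)$ is \emph{separated} if there is a quantifier free $\Lkl$-sentence $\chi$ in the signature $\tau\cup\CC$ such that
\[
\Nm\wedge[s]\models\chi\qquad\text{and}\qquad\Nm\wedge[t]\models\neg\chi .
\]
$\PP$ is the set of pairs which are not separated, ordered by reverse inclusion.
\end{definition}

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item The map $(s,t)\mapsto(t,s)$ is an automorphism of $\PP$, and extensions of separated pairs are separated.
\item If $(s,t)\in\PP$, then $[s]$ is consistent, and $s,t$ do not disagree on any atomic sentence.
\item For each $\theta\in\Sigma$, the conditions with $\theta\in\dom s\cap\dom t$ are dense.
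\end{enumerate}
\end{fact}

\begin{proof}
The first item is clear. If the second fails, the empty disjunction or a literal separates the pair. For the third, suppose $\theta\notin\dom s$ and $\chi_0,\chi_1$ separate the two extensions of $s$ to $\theta$ from $t$. Then $\chi_0\vee\chi_1$ separates $s$ from $t$. The argument for $t$ is symmetric.
\end{proof}

Introduce a new letter $p_\theta$ for each $\theta\in\Sigma$. Let $\lt{t}$ be the conjunction of the $p_\theta$ with $t(\theta)=1$ and of the $\neg p_\theta$ with $t(\theta)=0$. The following is a sentence of $\LL$:
\[
\Phi:=\Nm\wedge\bigwedge\big\{\neg([s]\wedge\lt{t}):(s,t)\text{ is separated}\big\}.
\]
It says that the actual truth values of the sentences in $\Sigma$ cannot be separated from the fictitious ones recorded by the letters.

\begin{lemma}\label{lem:key}
$(s,t)\in\PP$ if and only if $\Phi\wedge[s]\wedge\lt{t}$ is consistent.
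\end{lemma}

\begin{proof}
Only the left to right implication needs a proof. Let $(s,t)\in\PP$. For each $s'$ with $(s',t)$ separated choose a separating sentence $\chi_{s'}$, and let $\chi$ be the disjunction of these fewer than $\kappa$ sentences. Then $\Nm\wedge[t]\models\neg\chi$. Since $(s,t)$ is not separated, there is a $\B$-valued model $\M$ of $\Nm\wedge[s]\wedge\neg\chi$. It remains to interpret the letters in $\B$.

For each $t'$ put
\[
e(t')=\bigvee\big\{\val{[s']}^\M:(s',t')\text{ is separated}\big\}.
\]
By the choice of $\M$ we have $e(t)=0$, and clearly $e$ increases with $t'$. If $t_0,t_1$ are the two extensions of $t'$ to a new sentence, then
\begin{equation}\label{eq:split}
e(t_0)\wedge e(t_1)\leq e(t').
\end{equation}
Indeed, let $\chi_i$ separate $s_i$ from $t_i$ for $i=0,1$. Either $s_0\cup s_1$ is not a function, and then $\val{[s_0]}\wedge\val{[s_1]}=0$, or $\chi_0\wedge\chi_1$ separates $s_0\cup s_1$ from $t'$.

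Let $\mathsf F$ be the free Boolean algebra on the letters $p_\theta$, and let $\B\otimes\mathsf F$ be the free product (neither is required to be complete). Let $J$ be the ideal of $\B\otimes\mathsf F$ generated by $\neg\lt{t}$ and all the elements $e(t')\wedge\lt{t'}$. We claim that $J\cap\B=\{0\}$. Suppose $b\in\B$ and
\[
b\leq\neg\lt{t}\vee\bigvee_{j<n}\big(e(t_j)\wedge\lt{t_j}\big).
\]
Let $\Sigma_0$ be a finite set containing the domains of $t$ and of the $t_j$. For each $t'\supseteq t$ with domain $\Sigma_0$, substituting the values $t'(\theta)$ for the letters gives
\[
b\leq\bigvee\{e(t_j):t_j\subseteq t'\}\leq e(t').
\]
By repeated use of (\ref{eq:split}), the meet of these $e(t')$ is at most $e(t)=0$. This proves the claim.

Thus $\B$ embeds in $(\B\otimes\mathsf F)/J$. By Sikorski's theorem there is a homomorphism $r:\B\otimes\mathsf F\to\B$ which is the identity on $\B$ and vanishes on $J$. Expand $\M$ by setting $\val{p_\theta}=r(p_\theta)$. Then $\val{\lt{t}}=1$, and for every separated pair $(s',t')$
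\[
\val{[s']\wedge\lt{t'}}\leq r\big(e(t')\wedge\lt{t'}\big)=0 .
\]
So the expansion is a model of $\Phi\wedge[s]\wedge\lt{t}$.
\end{proof}

\subsection{A finitely conservative theory}\label{subsec:fc}

Fix $q\in\PP$. For each set $D$ of extensions of $q$ which is dense and open below $q$, let
\[
\psi_D:=\Phi\wedge\bigvee_{(s,t)\in D}\big([s]\wedge\lt{t}\big).
\]

\begin{lemma}\label{lem:fc}
The family of all the $\psi_D$ is finitely conservative, and so is each of its non-empty subfamilies.
\end{lemma}

\begin{proof}
Each $\psi_D$ is consistent by Lemma \ref{lem:key}. Let $u\subseteq v$ be finite non-empty families of dense open sets, and write $\psi_u=\bigwedge_{D\in u}\psi_D$. Let $\rho$ be a test for $\psi_u$, and $\M$ a model of $\psi_u\wedge\rho$. We must find a model of $\psi_v\wedge\rho$.

By Definition \ref{Def:sub}, a subsentence of $\psi_u$ is of one of three kinds:
\begin{enumerate}[(A)]
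\item $\psi_u$, $\Phi$, the large conjunction in $\Phi$, or $\psi_D$ or its large disjunction for some $D\in u$;
\item a finite Boolean combination of members of $\Sigma$ and of letters $p_\theta$;
\item a subsentence of $\phi$ or of $\Nm$, possibly with constants outside $K$.
\end{enumerate}
Sentences of kind (A) follow from $\psi_u$, hence from $\psi_v$. They cannot occur negated in $\rho$, and we may delete them.

The sentences of kind (C) in $\rho$ involve a sequence $\bar d$ of fewer than $\lambda$ constants outside $K$. As $\M$ is a model of $\Nm$, there is $\bar c$ in $\CC$ with $\val{\bigwedge_id_i=c_i}>0$. Restrict $\M$ to this value, and let $\rho'$ be obtained from $\rho$ by replacing $\bar d$ with $\bar c$. By Fact \ref{fact:equals}, $\M$ is a model of $\rho'$. Conversely, any model of $\psi_v\wedge\rho'$ becomes a model of $\psi_v\wedge\rho$ once $\bar d$ is interpreted as $\bar c$. We may therefore assume that $\rho$ is a finite Boolean combination of members of $\Sigma$ and of letters $p_\theta$.

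Pick $D_0\in u$. Some member of $D_0$ has a non-zero value in $\M$. Restricting $\M$ finitely many times, we find a pair $(s,t)$ extending a member of $D_0$ such that $[s]\wedge\lt{t}$ has value $1$ in $\M$ and decides all the sentences and letters from which $\rho$ is built. Then $[s]\wedge\lt{t}\models\rho$. Since $\M$ is a model of $\Phi$, the pair $(s,t)$ is a condition below $q$. Extend it to $(s',t')\in\bigcap v$. By Lemma \ref{lem:key}, $\Phi\wedge[s']\wedge\lt{t'}$ is consistent, and it implies $\psi_v\wedge\rho$.
\end{proof}

Note that Sections \ref{subsec:sep} and \ref{subsec:fc} never change the algebra of values except by restriction. They therefore apply word for word to Tarski semantics.

\subsection{The generic structure}

Let $\A$ be the $\RO(\PP)$-valued $\tau$-structure with domain $K$, in which the constants of $\tau$ denote themselves and atomic sentences get the values
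\[
\val{\theta}^\A=\bigvee\{(s,t)\in\PP:s(\theta)=1\}.
\]
By Fact \ref{fact:basic} the equality axioms hold, the complement of $\val{\theta}^\A$ is the supremum of the conditions with $s(\theta)=0$, and we get the same structure if we use $t$ in place of $s$. Write $\phi^1=\phi$ and $\phi^0=\neg\phi$.

\begin{lemma}[Truth lemma]\label{lem:truth}
If $q=(s,t)\in\PP$ and $s(\phi)=\varepsilon$, then $q\leq\val{\phi^\varepsilon}^\A$.
\end{lemma}

\begin{proof}
The hypothesis passes to the extensions of $q$, so it suffices to show that $q\wedge\val{\phi^\varepsilon}^\A\neq0$.

By Lemma \ref{lem:fc} and compactness, there is a $\C$-valued model $\M$ of all the $\psi_D$ with $D$ dense open below $q$. For $(s',t')\in\PP$ put
\[
g(s',t')=\val{[s']\wedge\lt{t'}}^\M .
\]
This map preserves the order, and $g(q)=1$. The union of two incompatible conditions either is not a pair of functions or is separated. Since $\Phi$ holds in $\M$, in both cases their images are disjoint. The sentences $\psi_D$ give $\bigvee g[D]=1$ for every dense open $D\subseteq\PP$. Let $h:\RO(\PP)\to\C$ be given by Fact \ref{fact:hom}. Then $h(q)=1$.

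Let $\theta$ be an atomic $(\tau\cup\CC)$-sentence, and let $b_i$ be the supremum of the $g(s',t')$ with $s'(\theta)=i$. Then $b_0\vee b_1=1$. Moreover $b_1$ is below both $\val{\theta}^\M$ and $h(\val{\theta}^\A)$, while $b_0$ is disjoint from both. Hence
\[
h(\val{\theta}^\A)=\val{\theta}^\M .
\]
It follows that $F(c,a)=\val{c=a}^\M$, for $c\in K$ and $a\in M$, satisfies clause (i) of Definition \ref{def:iso} for $h\A$ and the $\tau$-reduct of $\M$. Clause (ii) holds trivially for sequences from $K$, and it holds for sequences from $M$ because $\M$ is a model of $\Nm$. By the two clauses of Definition \ref{Def:logic},
\[
h(\val{\phi^\varepsilon}^\A)=\val{\phi^\varepsilon}^{h\A}=\val{\phi^\varepsilon}^\M\geq g(q)=1 .
\]
Thus $h(q\wedge\val{\phi^\varepsilon}^\A)=1$, and we are done.
\end{proof}

\begin{proposition}\label{prop:qf}
There is a quantifier free $\Lkl$-sentence $\chi$ in the signature $\tau\cup\CC$ such that $\Nm\models\phi\leftrightarrow\chi$.
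\end{proposition}

\begin{proof}
Let $s=\{(\phi,1)\}$ and $t=\{(\phi,0)\}$. We have to show that $(s,t)$ is separated. If it is not, Lemma \ref{lem:truth} gives
\[
(s,t)\leq\val{\phi}^\A\qquad\text{and}\qquad(t,s)\leq\neg\val{\phi}^\A .
\]
Let $\pi$ be the automorphism of $\RO(\PP)$ induced by exchanging the coordinates. We have $\pi\A=\A$, so $\pi$ fixes $\val{\phi}^\A$ by Definition \ref{Def:logic}(a). Applying $\pi$ to the second inequality gives $(s,t)\leq\neg\val{\phi}^\A$, a contradiction.
\end{proof}

\subsection{Eliminating the constants}\label{subsec:vaught}

Let $\M$ be any $\B$-valued $\tau$-structure. We enumerate it generically by $\CC$. Let $Q$ be the set of partial functions $f:\CC\to M$ of size less than $\lambda$, ordered by reverse inclusion. Let $\C=\RO(\B^+\times Q)$, and let $i:\B\to\C$ be the canonical complete embedding. We extend each $f\in Q$ by the identity on $M$.

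Define a $\C$-valued $(\tau\cup\CC)$-structure $\M^+$ on the disjoint union of $M$ and $\CC$. The constants of $\tau$ are interpreted as in $\M$, and those of $\CC$ by themselves. For atomic $\theta$, the value of $\theta(\bar e)$ is the supremum of the $(b,f)$ such that $f$ is defined on $\bar e$ and $b\leq\val{\theta(f(\bar e))}^\M$. Thus, whenever $f$ is defined on $\bar e$,
\begin{equation}\label{eq:atomic}
(b,f)\leq\val{\theta(\bar e)}^{\M^+}\iff b\leq\val{\theta(f(\bar e))}^\M .
\end{equation}
In particular the equality axioms hold in $\M^+$, and its substructure with domain $M$ is $i\M$.

Let $\bar e$ be a sequence of length less than $\lambda$ from $\M^+$. Densely many $f$ are defined on $\bar e$, and these force $\bar e=f(\bar e)$. As $\CC\setminus\dom f$ has size $\lambda$, densely many of them also satisfy $f(\bar c)=f(\bar e)$ for some $\bar c$ in $\CC$. Hence $F(a,e)=\val{a=e}^{\M^+}$ is a $\lambda$-isomorphism between $i\M$ and the $\tau$-reduct of $\M^+$, and $\M^+$ is a model of $\Nm$. For $\chi$ as in Proposition \ref{prop:qf} we obtain
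\begin{equation}\label{eq:transfer}
i(\val{\phi}^\M)=\val{\phi}^{\M^+}=\val{\chi}^{\M^+}.
\end{equation}

\begin{lemma}\label{lem:vaught}
For every quantifier free $\Lkl$-sentence $\theta$ in the signature $\tau\cup\CC$ and every $u\in[\CC]^{<\lambda}$ there is an $\Lkl$-formula $\theta^u(x_c:c\in u)$ in the signature $\tau$ such that, for all $\M$, all $b\in\B^+$ and all $f:u\to M$,
\[
(b,f)\leq\val{\theta}^{\M^+}\iff b\leq\val{\theta^u(f)}^\M .
\]
\end{lemma}

\begin{proof}
We argue by induction on $\theta$, writing $\bigvee$ in terms of $\neg$ and $\bigwedge$.
\begin{itemize}
\item If $\theta$ is atomic, replace each $c\in\CC$ occurring in it by $x_c$, and universally quantify those $x_c$ with $c\notin u$. This works by (\ref{eq:atomic}), since the conditions $(b,f')$ with $f'\supseteq f$ defined on the constants of $\theta$ are predense below $(b,f)$.
\item Put $(\bigwedge_j\theta_j)^u=\bigwedge_j\theta_j^u$.
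\item Put
\[
(\neg\theta)^u=\bigwedge_{u\subseteq v\in[\CC]^{<\lambda}}\forall(x_c:c\in v\setminus u)\,\neg\theta^v .
\]
Indeed $(b,f)\leq\val{\neg\theta}$ if and only if no extension of $(b,f)$ is below $\val{\theta}$. By induction this holds if and only if $b\wedge\val{\theta^v(f')}=0$ for all $f'\supseteq f$ in $Q$, where $v=\dom f'$. The conjunction has size at most $\lambda^{<\lambda}<\kappa$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By (\ref{eq:transfer}) and Lemma \ref{lem:vaught}, for all $\M$ and $b\in\B^+$,
\[
b\leq\val{\phi}^\M\iff(b,\emptyset)\leq\val{\chi}^{\M^+}\iff b\leq\val{\chi^\emptyset}^\M .
\]
So $\phi$ is equivalent to the $\Lkl$-sentence $\chi^\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
For the first assertion, let $\phi\in\LL$. Choose a regular $\lambda$ such that $\phi$ is $\lambda$-local and all formulae in the set $\Sub(\phi)$ have fewer than $\lambda$ variables. Then choose $\kappa$ regular and large enough, and apply Theorem \ref{thm:local}. For the second assertion, the hypotheses of Theorem \ref{thm:local} hold for every $\phi\in\LL$ (with a large enough regular cardinal in place of $\kappa$, if $\kappa=\infty$).
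\end{proof}

Locality cannot be replaced by invariance under bijections of the domains.

\begin{example}
Let $\phi_0$ have value $1$ in $\M$ if $|M|$ is an infinite successor cardinal, and value $0$ otherwise. It satisfies clause (a) of Definition \ref{Def:logic}. Adding to $M$ any number of copies of an element, equal to it with value $1$, does not change the values of $\Linff$-sentences. Hence $\phi_0$ is not equivalent to such a sentence, and as far as consistency is concerned it behaves like a new letter. By Theorem \ref{thm:SV}, the closure of $\Linff\cup\{\phi_0\}$ under the connectives is compact, with $\Sub(\phi_0)=\{\phi_0\}$.
\end{example}

\section{Boolean compactness versus other semantics and other forms of compactness}\label{sec:further}

\subsection{Compactness determines the semantics}

\begin{proof}[Proof of Theorem \ref{Thm:sem}]
The right to left implication is Theorem \ref{thm:SV}. Assume that $\Linf$ is compact for $\Gamma$-consistency, and let $\M$ be an $\mathsf A$-valued model of a Boolean sentence. Let $\mu\geq2^{|\mathsf A|}$ be infinite. Using letters $p_{n\alpha}$ for $n<\omega$ and $\alpha<\mu$, put
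\[
\Psi=\bigwedge_{n}\bigvee_{\alpha}p_{n\alpha}\ \wedge\bigwedge_{n,\ \alpha\neq\beta}\neg(p_{n\alpha}\wedge p_{n\beta}),
\qquad
\psi_\alpha=\Psi\wedge\bigvee_np_{n\alpha}.
\]
Thus $\Psi$ says that the letters describe a function $\omega\to\mu$, and $\psi_\alpha$ adds that $\alpha$ is in its range.

Let $u\subseteq v\subseteq\mu$ be finite and non-empty, and let $\rho$ be a test for $\bigwedge_{\alpha\in u}\psi_\alpha$ which is $\Gamma$-consistent with it. Each subsentence of this conjunction either is one of its consequences or involves finitely many letters. By restricting a model, we find finitely many values of the function which, together with $\bigwedge_{\alpha\in u}\psi_\alpha$, imply $\rho$. Extend them to a total function whose range contains $v$. This is a two-valued model of $\rho\wedge\bigwedge_{\alpha\in v}\psi_\alpha$, hence a $\B$-valued one for any $\B\in\Gamma$. Each $\psi_\alpha$ has a two-valued model as well. So the family $\{\psi_\alpha:\alpha<\mu\}$ is finitely conservative in the sense of $\Gamma$.

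Let $\B\in\Gamma$ carry a model of this family. Then $\B$ forces that $\mu$ is countable, so there is a $\B$-name $\dot G$ for a $V$-generic filter on $\mathsf A$. The map $h(a)=\llbracket\check a\in\dot G\rrbracket$ is a complete homomorphism $\mathsf A\to\B$, and $h\M$ is a $\B$-valued model of the given sentence.
\end{proof}

In particular, Boolean compactness fails for every such class of $\omega_1$-preserving algebras, for example the proper or the stationary set preserving ones.

\subsection{A Lindstr\"om theorem for $\Lone$ in Tarski semantics}

In this subsection $\{0,1\}$ is the only algebra. Definitions \ref{Def:logic}--\ref{Def:fc} keep their meaning, and a sentence is just a class of structures closed under isomorphism. Given a countable signature $\tau$ and a countable set $K$ containing its constants, the two-valued $\tau$-structures with domain $K$ form a compact metrizable space. Here equality is interpreted by a congruence.

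\begin{definition}\label{def:baire}
A sentence $\phi$ has the \emph{Baire property} if, for every continuous map $x\mapsto\A_x$ from a compact metrizable space to such a space of structures, the set $\{x:\A_x\models\phi\}$ has the Baire property.
\end{definition}

\begin{proof}[Proof of Theorem \ref{Thm:tarski}]
Let $\phi\in\LL$. Carry out Sections \ref{subsec:sep} and \ref{subsec:fc} with $\kappa=\omega_1$ and $\lambda=\omega$. Now $\Sigma$ and $\PP$ are countable.

Let $X$ be the closed set of those $(S,T)\in2^\Sigma\times2^\Sigma$ all of whose finite subpairs are in $\PP$. For $q\in\PP$, let $X_q$ be the set of points extending $q$. By Fact \ref{fact:basic} these sets are non-empty, and they form a basis of $X$. For $x=(S,T)\in X$, the functions $S$ and $T$ agree on atomic sentences and describe a structure $\A_x$ with domain $K$. The map $x\mapsto\A_x$ is continuous, and invariant under the exchange of coordinates.

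Suppose that $(\{(\phi,1)\},\{(\phi,0)\})\in\PP$. By the Baire property it has an extension $q=(s,t)$ such that $\{x:\A_x\models\phi\}$ is meager or comeager in $X_q$. Exchanging the coordinates in the second case, we may assume that $\{x:\A_x\models\phi^\varepsilon\}$ is meager in $X_q$, where $\varepsilon=s(\phi)$. So there are sets $D_n$, dense open below $q$, such that $\A_x\not\models\phi^\varepsilon$ whenever $x$ extends a member of each $D_n$.

By Lemma \ref{lem:fc} and compactness, $\{\psi_{D_n}:n<\omega\}$ has a model $\M$. Let $x$ record the truth values in $\M$ of the sentences in $\Sigma$ and of the letters $p_\theta$. Then $x\in X$ because of $\Phi$, and $x$ extends a member of each $D_n$. Because of $\Nm$, the $\tau$-reduct of $\M$ is isomorphic to $\A_x$. But $\M\models[s]$, so $\A_x\models\phi^\varepsilon$, a contradiction.

Hence $\Nm\models\phi\leftrightarrow\chi$ for a quantifier free $\chi\in\Lone$. For countable $\M$, the sentence $\chi^\emptyset$ of Lemma \ref{lem:vaught} holds in $\M$ if and only if $\chi$ holds for comeager many interpretations $\CC\to M$; this is Vaught's transform \cite{Vau}. Comeager many interpretations are onto, and so satisfy $\Nm$. Thus $\phi$ and $\chi^\emptyset$ agree on countable structures. By the L\"owenheim--Skolem property, applied to $\neg(\phi\leftrightarrow\chi^\emptyset)$, they agree everywhere.
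\end{proof}

This proof uses only dependent choice, since the algebra to which Sikorski's theorem is applied is now countable. It is therefore valid in Solovay's model of $\mathsf{ZF}+\mathsf{DC}$, in which all sets have the Baire property. With full choice the Baire hypothesis is needed, for the same kind of reason as in \cite{Har}.

\begin{example}\label{ex:bernstein}
Let $A\subseteq2^\omega$ be such that both $A$ and its complement meet every perfect set. Let $\phi_A$ say that the sequence of truth values of the letters $P_n$ is in $A$, and put $\Sub(\phi_A)=\{\phi_A\}\cup\{P_n:n<\omega\}$. Close $\Lone\cup\{\phi_A\}$ under the countable connectives. The resulting logic has the L\"owenheim--Skolem property. It is stronger than $\Lone$, since $A$ is not Borel.

Let $T$ be countable and finitely conservative, with $\phi_A$ among its subsentences. Use the conditions from the proof of Theorem \ref{thm:SV}, and fix one which gives $\phi_A$ a value. A sufficiently generic filter $G$ containing it determines a sequence $x_G\in2^\omega$ of values for the $P_n$. It yields a model of $T$, provided the truth of $x_G\in A$ matches the value given to $\phi_A$. There are two cases.
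\begin{itemize}
\item Below some extension of the fixed condition, no two conditions disagree on any $P_n$. For $G$ containing this extension, $x_G$ is the sequence of values of the $P_n$ in any of its models, and the match is automatic.
\item Otherwise a splitting construction gives a perfect set of sequences $x_G$. We can then choose $x_G$ inside or outside $A$, as required.
\end{itemize}
So this logic satisfies the first two hypotheses of Theorem \ref{Thm:tarski}.
\end{example}

\subsection{Finite conservativity versus $\kappa$-compactness}

The formula $Wxy\,\theta(x,y)$ says that $\theta$ defines a well-founded relation. The value of an $\Linf(W)$-sentence in a $\B$-valued structure is the Boolean value of the statement that it holds in the quotient by the generic filter. Satisfaction for $\Linf(W)$ is absolute between transitive models of set theory, so these are $\omega$-local Boolean sentences. A theory is consistent exactly when it has a Tarski model in some forcing extension. Well-foundedness is not definable in $\Linf$ \cite{LE66}, so by Theorem \ref{Thm:main} no notion of subformula makes $\Linf(W)$ compact.

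We use two standard facts about a set of ordinals $a$ (see \cite{Jech,Sch}).
\begin{itemize}
\item If $a^\#$ exists and $\pi$ is the transitive collapse of an elementary submodel of a large $H_\Theta$ containing $a$ and $a^\#$, then $\pi(a^\#)=\pi(a)^\#$.
\item If $a^\#$ does not exist, then $(\mu^+)^{L[a]}=\mu^+$ for all sufficiently large singular $\mu$. This is a consequence of Jensen's covering lemma.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
Assume that all sets of ordinals have sharps, and let $T\subseteq\Lg{\kappa}{\omega}(W)$ be inconsistent. Let $a$ be a set of ordinals coding the transitive closure of $\{T\}$. Once $\sup a$ is made countable, the existence of a model of $T$ is a $\Sigma^1_2$ statement about a real coding $a$. By Shoenfield's theorem and the homogeneity of the collapse, $T$ is consistent if and only if $L[a]$ satisfies that $\mathrm{Col}(\omega,\sup a)$ adds a model of $T$. Thus the inconsistency of $T$ is recorded in $a^\#$.

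Take $X\prec H_\Theta$ of size less than $\kappa$, with $X\cap\kappa\in\kappa$ and $T,a,a^\#\in X$. Let $\pi$ be its collapse. Since $\pi(a^\#)=\pi(a)^\#$, the theory $\pi(T)$ is inconsistent. Each sentence in $T\cap X$ has size less than $\kappa$, so all its subformulae and symbols are in $X$. Hence $\pi(T)$ is just a renaming of $T\cap X$, which is therefore an inconsistent subset of $T$ of size less than $\kappa$.

Conversely, assume that $a^\#$ does not exist. Take a singular $\mu>\sup a$ with $\kappa:=\mu^+=(\mu^+)^{L[a]}$. In the signature $\{E,A,d,f\}\cup\{c_\alpha:\alpha<\kappa\}$, let $T$ consist of:
\begin{itemize}
\item $Wxy\,(xEy)$, extensionality, and a first order sentence whose transitive models are the structures $L_\gamma[A]$ with $\gamma$ a limit ordinal;
\item $\forall x\,(xEc_\alpha\leftrightarrow\bigvee_{\beta<\alpha}x=c_\beta)$ for $\alpha<\kappa$, and $\forall x\,(A(x)\leftrightarrow\bigvee_{\beta\in a}x=c_\beta)$;
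\item ``$d$ is an ordinal and $f$ maps $c_\mu$ onto $d$'', and $c_\alpha E\,d$ for $\alpha<\kappa$.
\end{itemize}
These are $\Lg{\kappa}{\omega}(W)$-sentences. Any fewer than $\kappa$ of them hold in $L_\kappa[a]$, with $d$ interpreted as a large enough ordinal. A model of $T$ in a forcing extension would collapse to some $L_\gamma[a]$ containing a map from $\mu$ onto an ordinal $\geq\kappa$. This is impossible, as $\kappa$ is a cardinal of $L[a]$. So $\Lg{\kappa}{\omega}(W)$ is not $\kappa$-compact.
\end{proof}

\subsection{Open questions}

For $\lambda>\omega$, the cardinal assumption in Theorem \ref{Thm:main} puts the naming axiom inside the logic and keeps $\Sigma$ small. We do not know whether it is necessary.

\begin{question}
Is $\Lg{\omega_1}{\omega_1}$ the strongest compact $(\omega_1,\omega_1)$-bounded logic?
\end{question}

Theorem \ref{Thm:sem} shows that compactness alone forces the full Boolean valued semantics. We do not know whether interpolation does.

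\begin{question}
Assume that $\Linff$ has the interpolation property relative to $\Gamma$-valued models. Is every consistent $\Linff$-sentence $\Gamma$-consistent?
\end{question}

\end{document}
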